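\documentclass[twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Optimal nonreciprocal fast-slow light\\ in a stable cavity optomechanical chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much gain is needed to advance light in one direction and delay it in the other, with nearly unit transmission and small distortion over a whole band. For an arbitrary stable linear device, we express the exact limit through the norm of a Hankel operator with a Coulomb-wave kernel, and we find its sharp asymptotics. If $A$ is the product of the advance and the angular half-bandwidth, the least peak power gain at fixed distortion $\epsilon$ obeys $\ln G_{\min}=\pi A+\pi\sigma_\epsilon A^{1/3}+o(A^{1/3})$, where $\sigma_\epsilon$ is fixed by the Airy kernel. At larger gain the least distortion follows a Gamow tunneling law, whose prefactor we also obtain. Within the linearized rotating-wave model, we prove that a finite, stable chain of unidirectionally pumped optomechanical rings approaches the exact limit arbitrarily closely. The chain gives any prescribed delay in the opposite direction, and its in-band quantum noise is of order $\epsilon$, however large the gain is.
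\end{abstract}

\maketitle

\section{Introduction}

A nonreciprocal optical element can distinguish the two directions of propagation by the timing of a signal as well as by its intensity. An element that is transparent both ways, but advances one signal and delays the other, would be useful for synchronization in photonic networks. Earlier research bears on such an element from two sides: the mechanisms that make the group delay depend on direction, and the limits that causality places on fast light.

On the first side, Hafezi and Rabl showed that a unidirectional pump makes an optomechanical ring nonreciprocal \cite{HR}. Liu, Yu and Zhang predicted that an overcoupled, blue-pumped ring transmits both signals almost completely, with group delays of about $-0.3\,\mu$s and $+0.3\,\mu$s \cite{LYZ}. Direction-dependent delays have also been proposed in spinning \cite{Mirza}, anti-$\mathcal{PT}$-symmetric \cite{Peng} and magnomechanical \cite{Amghar} systems, and Yao et al. observed them in cavity magnonics \cite{Yao}. These works concern particular devices, and they leave open the best performance over a band.

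On the second side, fast light is known to require gain outside the signal band. Bode's gain-phase relation \cite{Bode} bounds the group advance at the center of an exactly transparent band $|\omega|\le B$ by $\ln G/\pi B$, where $G$ is the peak power gain. This bound does not account for distortion. In cascades of identical stages the usable advance grows only as $\sqrt{\ln G}$ \cite{Kitano,KB}, and higher-order filter families do better \cite{KB2}. Closest to our work, Macke, S\'egard and Wielonsky found the fast-light filter that is optimal for a quadratic norm of the gain \cite{MSW}. To our knowledge, the sharp relation among the peak gain, the advance and the worst-case distortion has not been given, nor a nonreciprocal device that reaches it.

In this paper we supply both. We first show that the fast-light operating point of Ref.~\cite{LYZ} is dynamically unstable. We then derive the exact limit for stable devices and evaluate it in two asymptotic regimes. Finally, we construct a stable optomechanical chain that approaches this limit in one direction and produces an arbitrary delay in the other.

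\section{Model and Hamiltonian}

We consider $N$ rings of the kind used in Refs.~\cite{HR,LYZ}, side-coupled to one fiber. (Optomechanical arrays were proposed as delay lines in Ref.~\cite{Chang}.) Each ring has two degenerate optical modes, $\hat a$ coupled to the right-moving field and $\hat c$ coupled to the left-moving field, and a mechanical mode $\hat b$ of frequency $\omega_m$. The optical modes decay into the fiber at the rate $\kappa$, and the mechanical damping rate is $\gamma>0$. We neglect intrinsic optical loss and backscattering.

Each ring is driven in one direction by its own pump, which is assumed not to act on the other rings. This can be arranged with add-drop filters or with well separated mechanical frequencies. Suppose that $\hat a$ is pumped. After linearization and the rotating-wave approximation, the Hamiltonians for a red- and a blue-sideband pump are
\begin{align}
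H_r/\hbar&=\delta\,\hat b^\dagger\hat b+g(\hat a^\dagger\hat b+\hat a\hat b^\dagger),\notag\\
H_b/\hbar&=-\delta\,\hat b^\dagger\hat b+g(\hat a^\dagger\hat b^\dagger+\hat a\hat b).
\end{align}
The pump power sets $g$, and $\delta$ is the offset of the pump from the exact sideband. The empty mode $\hat c$ decouples at this order. With $\hat d=\hat b$ and the upper sign for a red pump, and $\hat d=\hat b^\dagger$ and the lower sign for a blue pump, the Langevin equations read
\begin{align}
\dot{\hat a}&=-\kappa\hat a-ig\hat d+\sqrt{2\kappa}\,\hat a_{in},\notag\\
\dot{\hat d}&=-(\gamma+i\delta)\hat d\mp ig\hat a+\sqrt{2\gamma}\,\hat d_{in}.
\label{lang}
\end{align}
We put $\Gamma=\pm g^2/\kappa$ and $\hat a_{out}=\sqrt{2\kappa}\,\hat a-\hat a_{in}$. A signal detuned by $\omega$ from the cavity is transmitted with the amplitude
\begin{equation}
t(\omega)=\frac{1+i\omega/\kappa-m}{1-i\omega/\kappa+m},\quad
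m=\frac{\Gamma}{\gamma-i(\omega-\delta)}.
\label{ring}
\end{equation}
In the unpumped direction the same formula holds with $m=0$. The amplitudes $t_a$ and $t_c$ of the chain are the products of these factors. We write $T=|t|^2$ and $\tau=d\arg t/d\omega$, and measure all delays relative to the bare fiber.

A ring is stable whenever $\Gamma>-\gamma$. Indeed, for the mean amplitudes, the time derivative of $|a|^2+|d|^2$ equals $-2\kappa|a|^2-2\gamma|d|^2$ for a red pump. A blue pump adds at most $4g|a||d|$, which leaves this form negative definite if $g^2<\kappa\gamma$. The chain consists of two independent cascades, so its drift matrix is block triangular, and it is stable when every ring is.

The fast-light channel of Ref.~\cite{LYZ}, apart from a weak counter-pump and weak mode mixing, is one blue-pumped ring with $\delta=0$. With $C=g^2/\kappa\gamma$, Eq.~(\ref{ring}) gives
\begin{equation}
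T_a(0)=\Big(\frac{1+C}{1-C}\Big)^2,\quad
\tau_a(0)=\frac{2(1/\kappa+C/\gamma)}{1-C^2}.
\end{equation}
The delay is negative only for $C>1$. In that case the characteristic equation $(\lambda+\kappa)(\lambda+\gamma)=C\kappa\gamma$ has a positive root. The reported $\tau_a\approx-0.3\,\mu$s at $\gamma=2\pi\times100$ Hz requires $C\approx10^4$.

The counter-rotating terms do not remove this instability. With them, at the effective detuning $-\omega_m$, the characteristic equation is
\[
[(\lambda+\kappa)^2+\omega_m^2][(\lambda+\gamma)^2+\omega_m^2]+4g^2\omega_m^2=0.
\]
It is biquadratic in $\lambda+(\kappa+\gamma)/2$, and its threshold is $C=1+(\kappa+\gamma)^2/4\omega_m^2$. This ring is the unstable filter of Miao et al. \cite{Miao}, which needs external stabilization.

\section{Gain cost of transparent fast light}

This section applies to every linear, time-invariant, phase-preserving device. Causality and stability mean that its amplitude $t$ belongs to $H^\infty$, the class of bounded analytic functions in the upper half-plane.

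We say that a channel gives the delay $\tau_0$ with distortion at most $\epsilon$, where $0<\epsilon<1$, if for some constant phase $\alpha$
\begin{equation}
|e^{i\alpha}t(\omega)-e^{i\omega\tau_0}|\le\epsilon\quad\text{for }|\omega|\le B.
\label{dist}
\end{equation}
Then $(1-\epsilon)^2\le T\le(1+\epsilon)^2$ throughout the band. By Plancherel's theorem, every pulse confined to the band is shifted by $\tau_0$ with relative rms error at most $\epsilon$. Such pulses have no front, so a negative $\tau_0$ does not conflict with causality.

For fast light we put $\tau_0=-\tau_f<0$ and $A=B\tau_f$. The peak gain is $\sup_\omega T(\omega)$, taken over all real frequencies. From now on the unit of frequency is $B=1$.

For a function $k$ on $(0,\infty)$, let $\mathsf H[k]$ be the Hankel operator on $L^2(0,\infty)$ with kernel $k(s+s')$. We define
\begin{align}
h(s)&=\frac1{2\pi}\int_{-1}^{1}e^{i(s-A)x+2i\nu\artanh x}\,dx,\notag\\
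D(A,\nu)&=\|\mathsf H[h]\|.
\label{kernel}
\end{align}
The exact limit is as follows. \emph{Let $G\ge(1+\epsilon)^2$. A stable channel with advance $\tau_f$, distortion at most $\epsilon$ and peak gain at most $G$ exists if and only if}
\begin{equation}
\epsilon\ge D(A,\nu),\qquad \nu=\frac1\pi\ln\frac{\sqrt G}{\epsilon}.
\label{limit}
\end{equation}

To prove this, we use the weighting method of Baratchart, Leblond and Partington for bounded extremal problems \cite{BLP}. Let $W(z)=\exp(-2i\nu\artanh z)$. In the upper half-plane $0<\mathrm{Im}\artanh z<\pi/2$, so both $W$ and $1/W$ lie in $H^\infty$. On the real axis, $|W|=1$ inside the band and $|W|=e^{\pi\nu}=\sqrt G/\epsilon$ outside it.

Absorb $\alpha$ into $t$. Inside the band the gain constraint follows from Eq.~(\ref{dist}). The two requirements are therefore equivalent to the single inequality $\|t/W-\varphi\|_\infty\le\epsilon$, where
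\[
\varphi(x)=e^{-iAx+2i\nu\artanh x}\quad(|x|<1)
\]
and $\varphi=0$ elsewhere. Here $t/W$ ranges over all of $H^\infty$. Nehari's theorem \cite{Nehari} states that the distance from $\varphi\in L^\infty$ to $H^\infty$ is attained, and that it equals the norm of the map from future inputs to past outputs of the filter $\varphi$. This map has the kernel $(2\pi)^{-1}\int\varphi(x)e^{ix(s+s')}dx=h(s+s')$, which proves Eq.~(\ref{limit}).

The kernel has a simple interpretation. Put $\rho=A-s$. The integral of $\partial_x[(1-x^2)\varphi e^{isx}]$ over the band vanishes, which shows that $y=\rho h$ obeys
\begin{equation}
\frac{d^2y}{d\rho^2}+\Big(1-\frac{2\nu}{\rho}\Big)y=0 .
\end{equation}
This is the $s$-wave Coulomb equation, with its turning point at $\rho=2\nu$. The distortion becomes small when $\rho=A$ lies under the barrier. The Appendix proves the following two precise forms of this picture.

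First, near the turning point,
\begin{equation}
D(A,\nu)\to\Lambda(\sigma)\equiv\|\mathsf H[\mathrm{Ai}(\sigma+\cdot)]\|
\label{airy}
\end{equation}
when $\nu\to\infty$ and $(2\nu-A)/(2\nu)^{1/3}\to\sigma\in\mathbb R$. The function $\Lambda$ is continuous and decreases strictly from $1$ to $0$. Its square is the largest eigenvalue of the Airy kernel of Tracy and Widom \cite{TW} on $(\sigma,\infty)$.

Second, under the barrier,
\begin{equation}
D(A,\nu)=\frac{e^{-\nu(2\theta-\sin2\theta)}}{\sin2\theta\,\sqrt{8\pi\nu\tan\theta}}\,[1+o(1)]
\label{gamow}
\end{equation}
when $\nu\to\infty$ with $A=2\nu\cos^2\theta$ and $0<\theta<\pi/2$ fixed. The exponential is Gamow's penetration amplitude.

We now convert these results into gains. Let $G_{\min}(A,\epsilon)$ be the infimum of the $G\ge(1+\epsilon)^2$ allowed by Eq.~(\ref{limit}), and define $\sigma_\epsilon$ by $\Lambda(\sigma_\epsilon)=\epsilon$. Take $2\nu=A+\sigma A^{1/3}$ and $G=\epsilon^2e^{2\pi\nu}$, with $A$ large. By Eq.~(\ref{airy}), this gain suffices if $\sigma>\sigma_\epsilon$. If $\sigma<\sigma_\epsilon$ it does not, and hence no smaller gain does. Therefore, \emph{for every fixed $\epsilon$, as $A\to\infty$,}
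\begin{equation}
\ln G_{\min}=\pi A+\pi\sigma_\epsilon A^{1/3}+o(A^{1/3}).
\label{main}
\end{equation}
With the full bandwidth $\Delta f=B/\pi$ in hertz, the leading term is $10\pi^2/\ln10\approx42.9$ dB per unit of $\tau_f\Delta f$. Bode's value for the band center is thus attainable, to leading order, for all pulses in the band. Tolerating a large fixed distortion does not lower this term, and demanding a small one does not raise it. By comparison, identical stages need $\ln G\propto A^2$.

The leading coefficient does change if the distortion is exponentially small, $\epsilon=e^{-\beta A}$ with $\beta>0$ fixed. In this case
\begin{equation}
\frac{\ln G_{\min}}{A}\to\frac{\pi}{\cos^2\theta}-2\beta,\quad
\beta=\frac{\theta}{\cos^2\theta}-\tan\theta .
\label{cycloid}
\end{equation}
Indeed, the function $\beta(\theta)$ increases strictly from $0$ to $\infty$. For $2\nu=A/\cos^2\theta'$, Eq.~(\ref{gamow}) gives $D=e^{-A[\beta(\theta')+o(1)]}$. For large $A$ and $\theta'$ near $\theta$, the gain $\epsilon^2e^{2\pi\nu}$ therefore suffices if $\theta'>\theta$ and fails if $\theta'<\theta$.

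The same laws apply to passive devices. If $|t|\le1$ and the advanced pulse has the nominal transmission $T_0$, we apply the results to $t/\sqrt{T_0}$, with the insertion loss $1/T_0$ in place of $G$.

\section{Optimal nonreciprocal fast-slow light effects}

We now show that the chain reaches the limit (\ref{limit}), and that the slow-light channel costs no additional gain. Let the mechanical baths have occupations at most $\bar n$. Let $n_a(\omega)$ and $n_c(\omega)$ be the numbers of noise photons per output mode when the optical inputs are in vacuum.

\emph{Suppose that $A$, $\epsilon$ and $G\ge(1+\epsilon)^2$ satisfy Eq.~(\ref{limit}). For any $\tau_s>0$ and $\eta>0$ there is a finite stable chain, with common rates $\gamma>0$ and $\kappa<\infty$, such that:}

(a) \emph{the right-moving signal is advanced by $\tau_f$, with distortion at most $\epsilon+\eta$ and peak gain at most $G+\eta$;}

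(b) \emph{the left-moving signal is delayed by $\tau_s$, with distortion at most $\eta$, and $T_c\le1$ at all frequencies;}

(c) \emph{throughout the band,}
\begin{equation}
n_a\le(\bar n+1)\big[(1-\epsilon)^{-2}-1+\eta\big],\quad n_c\le\eta\bar n .
\label{noise}
\end{equation}

The construction rests on the form that Eq.~(\ref{ring}) takes for $\kappa\to\infty$,
\begin{equation}
S_{\delta,\Gamma}(z)=\frac{z-\delta-i\Gamma}{z-\delta+i\Gamma},\qquad z=\omega+i\gamma .
\end{equation}
We choose in turn the target functions, the rate $\gamma$, the pumps and the rate $\kappa$. Each choice introduces an error that can be made arbitrarily small once the earlier choices are fixed.

\emph{Target functions.} Fix $\epsilon'\in(\epsilon,1)$ close to $\epsilon$. The Appendix shows that the filter provided by Eq.~(\ref{limit}) can be replaced by
\begin{equation}
F_a(z)=\prod_{k}S_{x_k,y_k}(z)\,
\exp\Big[\frac i\pi\int\frac{U(x)\,dx}{z-x}\Big].
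\label{target}
\end{equation}
Here the product is finite, $y_k>0$, and $U$ is real, smooth and compactly supported. The function $F_a$ is continuous in the closed upper half-plane, where $|F_a|^2\le G$. Its distortion is at most $\epsilon'$, and $|U|\le-\ln(1-\epsilon')$ in the band. For the other direction we take $F_c=(-S_{0,2n/\tau_s})^n$ with a large integer $n$. It tends to $e^{i\omega\tau_s}$ uniformly in the band as $n\to\infty$.

\emph{Mechanical damping.} As $\gamma\to0$, we have $F_{a,c}(\omega+i\gamma)\to F_{a,c}(\omega)$ uniformly in the band. Likewise,
\begin{align}
V(\omega)={}&\frac2\pi\int\frac{\gamma\,|U(x)|\,dx}{(\omega-x)^2+\gamma^2}\notag\\
&-\sum_k\ln|S_{x_k,y_k}(\omega+i\gamma)|^2
\end{align}
tends uniformly to $2|U(\omega)|$ there. We fix $\gamma$ so that these errors are small. The bound $|F_a(\omega+i\gamma)|^2\le G$ holds for all real $\omega$.

\emph{Pumps.} Each factor $S_{x_k,y_k}$ is a ring with a right-moving red pump, $\delta=x_k$ and $\Gamma=y_k$. Up to a sign, $F_c$ is given by $n$ rings with left-moving red pumps. For the exponential in Eq.~(\ref{target}) we use right-moving pumps on a grid of spacing $\mu$ that covers the support of $U$:
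\begin{equation}
\delta_j=j\mu,\qquad \Gamma_j=-\frac{\mu}{2\pi}U(\delta_j).
\end{equation}
These pumps are blue where $U>0$ and red where $U<0$. For small $\mu$ we have $|\Gamma_j|<\gamma$, so the whole chain is stable. Since $|z-\delta_j|\ge\gamma$,
\begin{equation}
\ln S_{\delta_j,\Gamma_j}(z)=\frac i\pi\frac{\mu\,U(\delta_j)}{z-\delta_j}+O(\mu^3),
\label{riemann}
\end{equation}
uniformly in $j$ and $\omega$. There are $O(1/\mu)$ terms, and the $x$ derivative of $U(x)/(z-x)$ is uniformly bounded on $\mathrm{Im}\,z=\gamma$. Hence the sum converges to the exponent in Eq.~(\ref{target}), uniformly for all real $\omega$. We fix a small $\mu$, which also fixes $N$.

\emph{Cavity linewidth.} Let $\kappa\to\infty$ at fixed $\Gamma_j$. On bounded frequency intervals, each pumped factor (\ref{ring}) tends uniformly to $S_{\delta,\Gamma}$. Each unpumped factor has modulus one and tends to $1$. At large $|\omega|$, each factor obeys $|t|\le(1+|m|)/(1-|m|)$, a bound that is independent of $\kappa$ and tends to $1$ as $|\omega|\to\infty$. The peak gain is therefore at most $G+\eta$ for large $\kappa$. A red-pumped ring has $\mathrm{Re}\,m>0$ and so $T\le1$. This proves (a) and (b).

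\emph{Noise.} By Eq.~(\ref{lang}), the coefficient of $\hat d_{in}$ in the output of ring $j$ has the squared modulus
\[
\frac{4|\mathrm{Re}\,m|}{|1-i\omega/\kappa+m|^2}=|1-T_j| .
\]
The baths are independent, so the ring changes a noise number $n_{in}$ into
\[
n_{out}\le T_jn_{in}+|1-T_j|(\bar n+1).
\]
With $X_j=e^{|\ln T_j|}$ we have $T_j\le X_j$ and $|1-T_j|\le X_j-1$. Thus $n_{out}+\bar n+1\le X_j(n_{in}+\bar n+1)$, and
\begin{equation}
n_a\le(\bar n+1)\Big[\exp\Big(\sum_j|\ln T_j|\Big)-1\Big].
\end{equation}
The real part of Eq.~(\ref{riemann}) shows that the sum tends uniformly in the band to $V(\omega)$ in the limits just taken. Since $V$ is close to $2|U|\le-2\ln(1-\epsilon')$, the first bound in Eq.~(\ref{noise}) follows. The left-moving channel contains only attenuators, so $n_c\le(1-T_c)\bar n$. This gives the second bound and completes the proof.

For cold baths and small $\epsilon$, Eq.~(\ref{noise}) is about $2\epsilon$ photons per mode, independently of $G$. The amplified spontaneous emission that accompanies fast light \cite{Kuzmich} is still present, but it is concentrated outside the signal band.

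A stable, although not optimal, version of the effect needs only two rings. They form a gain doublet \cite{SC}, whose optomechanical form was demonstrated in Ref.~\cite{Qin}. Take the rates of Ref.~\cite{LYZ}, $\kappa=2\pi\times1$ MHz and $\gamma=2\pi\times100$ Hz, with $\Gamma=-\gamma/2$ and $\delta=\pm20\gamma$. Equation~(\ref{ring}) gives $T_a(0)=(402.25/400.25)^2\approx1.01$, $T_c=1$, $\tau_c(0)=4/\kappa\approx0.64\,\mu$s, and
\[
\tau_a(0)\approx\frac2\gamma\Big(\frac{0.5}{400.25}-\frac{1.5}{402.25}\Big)+\frac4\kappa\approx-7.3\,\mu\mathrm s .
\]
These values apply to signals much narrower than the 4 kHz splitting of the doublet.

\section{Conclusion}

We have found the exact trade-off among advance, bandwidth, distortion and peak gain for stable linear devices, Eq.~(\ref{limit}), together with its sharp asymptotic forms, Eqs.~(\ref{airy})--(\ref{cycloid}). A stable optomechanical chain approaches this limit in one direction and gives an arbitrary delay in the other, with nearly unit transmission and small in-band quantum noise.

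The limit is independent of the device. Its attainment is an existence result for the linearized rotating-wave model without intrinsic optical loss or backscattering. We have not bounded the number of rings, and a close approach may need a long chain with $\gamma\ll B\ll\kappa\ll\omega_m$. The optimum for a given number of lossy rings remains open.

\section*{Appendix}

\emph{Bounds on the kernel.} In Eq.~(\ref{kernel}) put $x=\tanh w$ and move the contour to $w=v+i\theta$, with $0<\theta<\pi/2$. The integrand is analytic in the strip and decays as $e^{-2|v|}$, so
\begin{equation}
h(s)=\frac1{2\pi}\int_{-\infty}^{\infty}e^{i(2\nu w-\rho\tanh w)}\sech^2w\,dv,
\tag{A1}
\end{equation}
where $\rho=A-s$. On this line
\begin{gather*}
|\sech^2w|=(\sinh^2v+\cos^2\theta)^{-1},\\
\mathrm{Im}\tanh w=\sin\theta\cos\theta\,|\sech^2w| .
\end{gather*}
The first quantity lies between $\sech^2v$ and $\sec^2\theta\sech^2v$. We bound the integrand by its modulus and put $p=\tanh v$. For $\rho\ge0$ this gives
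\begin{equation}
|h|\le\frac{\sec^2\theta}{2\pi}\,e^{-2\nu\theta+\rho\tan\theta}\int_{-1}^1e^{-\rho p^2\tan\theta}dp .
\tag{A2}
\end{equation}
The same estimate holds for any part of the contour, with the corresponding range of $p$. For $\rho\le0$, the inequality $1-p^2\ge1-|p|$ gives
\[
|h|\le\frac{\sec^2\theta}{2\pi}\,e^{-2\nu\theta}\int_{-1}^1e^{-|\rho|(1-|p|)\sin\theta\cos\theta}dp .
\]
At fixed $\theta$ the integral is $O(1/(1+|\rho|))$, and $s=A+|\rho|$. Hence
\begin{equation}
s|h(s)|\le K(1+A)e^{-2\nu\theta}\qquad(s\ge A).
\tag{A3}
\end{equation}
Here and below $K$ denotes constants independent of $\nu$ and $s$.

Hilbert's inequality states that the kernel $1/(s+s')$ has norm $\pi$ on $L^2(0,\infty)$. It follows that
\begin{equation}
\|\mathsf H[k_1]-\mathsf H[k_2]\|\le\pi\sup_{s>0}s|k_1(s)-k_2(s)| .
\tag{A4}
\end{equation}
Thus Hankel operators converge in norm if their kernels converge uniformly on bounded intervals and obey $s|k(s)|\le Kse^{-cs}+o(1)$ uniformly in $s$, for some $c>0$. We check these two conditions in each regime.

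\emph{Proof of Eq.~(\ref{airy}).} Put $L=(2\nu)^{1/3}$ and $A=L^3-\sigma_LL$, so that $\sigma_L\to\sigma$. The kernel $k_L(\xi)=Lh(L\xi)$ gives an operator unitarily equivalent to $\mathsf H[h]$. Choose $\theta=1/L$ and $v=u/L$ in Eq.~(A1). Uniformly for bounded $u$ and $\xi$, the integrand tends to
\[
\exp\{i[(u+i)^3/3+(\sigma+\xi)(u+i)]\}.
\]
The integral of this function over $u$ is $2\pi\mathrm{Ai}(\sigma+\xi)$.

The exponent in front of the integral in Eq.~(A2) is
\[
L^3(\tan\theta-\theta)-(\sigma_L+\xi)L\tan\theta\le K-\xi .
\]
If $\rho\ge L^3/2$, then also $\rho p^2\tan\theta\ge q^2/2$, where $q=Lp$. The part $|u|\ge R$ therefore contributes to $k_L$ at most
\[
Ke^{-\xi}\int_{|q|\ge L\tanh(R/L)}e^{-q^2/2}dq .
\]
Taking $R$ large shows that $k_L\to\mathrm{Ai}(\sigma+\cdot)$ uniformly on bounded intervals. Taking $R=0$ shows that $|k_L|\le Ke^{-\xi}$ for $\rho\ge L^3/2$.

For $0\le\rho\le L^3/2$, Eq.~(A2) gives $\xi|k_L|=s|h|\le KL^3e^{-L^2/3}$. For $\rho\le0$, Eq.~(A3) with $\theta=\pi/4$ gives $s|h|=o(1)$. Equation~(A4) now yields Eq.~(\ref{airy}).

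\emph{Properties of $\Lambda$.} The operator $\mathcal A$ with kernel $\mathrm{Ai}(x+y)$ on $L^2(\mathbb R)$ is self-adjoint. It is also unitary, because the Fourier transform of $\mathrm{Ai}$ has modulus one. The number $\Lambda(\sigma)$ is the norm of its compression to $(\sigma/2,\infty)$. Hence $\Lambda$ is nonincreasing and tends to $1$ as $\sigma\to-\infty$. The operator $\mathsf H[\mathrm{Ai}(\sigma+\cdot)]$ is continuous in $\sigma$ in the Hilbert-Schmidt norm, and it tends to zero in that norm as $\sigma\to\infty$.

Suppose that $\Lambda(\sigma_1)=\Lambda(\sigma_2)$ with $\sigma_1<\sigma_2$. By compactness, some unit vector $f$ supported in $(\sigma_2/2,\infty)$ attains the norm $\Lambda(\sigma_2)$. Then $\mathcal Af$ must vanish on $(\sigma_1/2,\sigma_2/2)$. The decay of $\mathrm{Ai}$ makes $\mathcal Af$ entire, so $\mathcal Af=0$, contrary to unitarity. Thus $\Lambda$ decreases strictly.

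\emph{Proof of Eq.~(\ref{gamow}).} Use in Eq.~(A1) the angle defined by $A=2\nu\cos^2\theta$, and put
\[
E=2\nu\theta-A\tan\theta=\nu(2\theta-\sin2\theta).
\]
The function $\Phi(w)=i(2\nu w-A\tanh w)$ satisfies $\Phi(i\theta)=-E$, $\Phi'(i\theta)=0$ and $\Phi''(i\theta)=-4\nu\tan\theta$. Let $k_\nu=\sqrt\nu\,e^Eh$ and $v=u/\sqrt\nu$. Uniformly for bounded $u$ and $s$, the integrand of $2\pi k_\nu$ tends to $\sec^2\theta\,e^{-(2u^2+s)\tan\theta}$.

For $s\le A/2$, Eq.~(A2) supplies the majorant $Ke^{-s\tan\theta}e^{-q^2\sin\theta\cos\theta}$ in the variable $q=\sqrt\nu\,p$. As before, it follows that $|k_\nu|\le Ke^{-s\tan\theta}$ in this range, and that
\[
k_\nu(s)\to\frac{\sec^2\theta}{\sqrt{8\pi\tan\theta}}\,e^{-s\tan\theta}
\]
uniformly on bounded intervals. For $s\ge A/2$, Eqs.~(A2) and (A3) give
\[
s|k_\nu|\le K(1+A)\sqrt\nu\,e^{-(A/2)\tan\theta}=o(1).
\]
The operators therefore converge in norm. The operator $\mathsf H[e^{-s\tan\theta}]$ has rank one and norm $1/(2\tan\theta)$, which gives Eq.~(\ref{gamow}).

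\emph{Derivation of Eq.~(\ref{target}).} Let $t\in H^\infty$ satisfy $|t|^2\le G$, and $|t(x)-e^{-iAx}|\le\epsilon$ almost everywhere in the band. Put $t_1(z)=t(\ell z+iy)$ with $0<\ell<1$ and $y>0$. For $|x|\le1$, the value $t_1(x)$ is a Poisson average of $t$ centered in $[-\ell,\ell]$. Hence
\[
\limsup_{y\to0}\ \sup_{|x|\le1}|t_1(x)-e^{-iAx}|\le\epsilon+A(1-\ell).
\]
Choose $\ell$ and then $y$ so that this error is below $\epsilon'$.

Next take the Fej\'er means of the Taylor series of $t_1$ in the variable $\zeta=(z-i)/(z+i)$. They are polynomials in $\zeta$, bounded by $\sqrt G$ in the unit disk. They converge uniformly in the band, because $t_1$ is continuous on the real axis. A slight contraction of $\zeta$ removes any zeros from $|\zeta|=1$. We obtain a rational $Q\in H^\infty$ with $|Q|^2\le G$, with error below $\epsilon'$, and without zeros on $\mathbb R\cup\{\infty\}$.

The function $U_0=\ln|Q|$ is smooth and bounded on $\mathbb R$. Let $x_k+iy_k$ be the zeros of $Q$ in the upper half-plane. Dividing them out and applying the Schwarz formula to the logarithm of the quotient, we find, up to a constant phase,
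\[
Q=\prod_kS_{x_k,y_k}\exp\Big[\frac i\pi\!\int\!\Big(\frac1{z-x}+\frac x{1+x^2}\Big)U_0\,dx\Big].
\]
Replace $U_0$ by $U=\chi U_0$, where $0\le\chi\le1$ is smooth, compactly supported and equal to $1$ on $[-R,R]$. In the band the exponent changes by $O(1/R)$, so the distortion stays below $\epsilon'$ for large $R$. The term $x/(1+x^2)$ now contributes only a constant phase, and dropping it gives Eq.~(\ref{target}).

Since $G>1$, we still have $U\le\ln\sqrt G$, and so $|F_a|^2\le G$ by the Poisson formula. The smoothness of $U$ makes $F_a$ continuous up to the real axis. Finally, in the band $e^U=|Q|$ lies between $1-\epsilon'$ and $1+\epsilon'$, so that $|U|\le-\ln(1-\epsilon')$.

\end{document}
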